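\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hch}{\widehat{\mathrm{ch}}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rnil}{R^{\mathrm{nil}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
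\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Extended Chern-Simons classes with arbitrary singularities]
{Torsion of extended Chern-Simons classes for flat bundles with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety and $D$ a simple normal crossings divisor. Iyer and Simpson proved that, for $p\geq2$, the Chern-Simons classes in $H^{2p-1}(X,\cc/\zz)$ of the canonical extension of a flat bundle with unipotent monodromy along $D$ are torsion. We remove the hypothesis on the singularities. We define extended classes on $X$ for every non-resonant good lattice, with arbitrary complex exponents and possibly irregular singularities, and prove that they vanish rationally. When the exponents are zero we show that the order of the integral class divides $w_p(K)$, where $K$ is the field of definition of the deformation class of the monodromy and Stokes data. This bound is optimal for every $p\geq2$ and every number field $K$.
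\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flat complex vector bundle has secondary classes $\hc_p$ in cohomology of degree $2p-1$ with coefficients in $\cc/\zz$, which go back to Chern, Cheeger and Simons \cite{CS}. On a smooth projective variety they lift the Chern classes in Deligne cohomology. Bloch \cite{Bl} conjectured that these Chern classes are torsion for $p\geq2$, and Reznikov \cite{Re1} proved that the $\hc_p$ themselves are.

Let $X$ be a smooth complex projective variety, $D=D_1+\cdots+D_k$ a simple normal crossings divisor and $X^*=X\setminus D$. Reznikov also treated classes on $X^*$ \cite[\S6.1]{Re2}, but restriction to $X^*$ loses information. Iyer and Simpson \cite{IS4} consider classes on $X$, attached to Deligne's canonical extension of a local system with unipotent local monodromy. Their main theorem is that these are torsion for $p\geq2$, and they deduce the quasi-unipotent case. It was preceded by the special cases \cite{IS1,IS2,IS3} and by Esnault's algebraic construction \cite{Es}. The first three open problems of \cite{IS4} are the following.

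\begin{question}\label{q}
(1) Can the order of the classes be bounded explicitly, and uniformly on a connected component of the space of representations? (2) What happens if the local monodromy is not quasi-unipotent? (3) Are there extended classes, and a torsion theorem, for irregular connections?
\end{question}

We answer all three. The canonical extension is replaced by a \emph{good lattice} $(E,\nabla)$. This is a vector bundle on $X$ with a flat meromorphic connection which, formally at each point of $D$, is a sum of logarithmic connections twisted by exact forms (\S\ref{ss:good}). Its \emph{exponents} along $D_i$ are the eigenvalues of the residues of the logarithmic parts. It is \emph{non-resonant} if no two exponents along the same $D_i$ differ by a non-zero integer. Deligne's extension of any local system on $X^*$ is a non-resonant good lattice. By Kedlaya and Mochizuki \cite{Ke,Mo}, every algebraic flat bundle on $X^*$ has such a lattice after blowing up and passing to a ramified covering.

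Let $\Sigma$ be the set of pairs consisting of a component $D_i$ and an exponent along it, and let $\alpha\in\cc^\Sigma$ be the vector of exponents. For $w\in\zz^\Sigma$ there is a unique good lattice $E_w\subset E(*D)$ with exponents $\alpha-w$. In Section~\ref{s:patch} we equip $E_w$ with a smooth patched connection $\nabla^\#_w$. We show that the differential character $\hch_p(\nabla^\#_w)$ and the Deligne Chern character of $E_w$ are polynomial in $w$. Their values at $w\in\qq^\Sigma$ are the parabolic characters $\hch_p(E,w)$ and $\ch_p^\calD(E,w)$.

\begin{definition}[Extended Chern-Simons classes]
Suppose that the class of $\hch_p(E,w)$ in $H^{2p}(X,\qq)$ is zero, so that this character is represented by a $(2p-1)$-form. The harmonic projection of that form is the \emph{extended Chern-Simons class}
\[
CS_p(E,w)\in H^{2p-1}(X,\cc/\qq)=H^{2p-1}(X,\cc/\zz)\otimes\qq .
\]
\end{definition}

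It does not depend on the K\"ahler metric or on the patching. If $\alpha=0$, the Chern forms of $\nabla^\#=\nabla_0^\#$ vanish and there is an integral class $\hc_p(E)\in H^{2p-1}(X,\cc/\zz)$, whose rational image is $(-1)^{p-1}(p-1)!\,CS_p(E,0)$. If $\nabla$ is also logarithmic, these are the classes of \cite{IS4}.

\begin{theorem}[Main theorem]\label{t:main}
Let $(E,\nabla)$ be a non-resonant good lattice on $(X,D)$ with exponents $\alpha$. Let $\phi:\cc\to\qq$ be any $\qq$-linear map with $\phi(1)=1$. For every $p\geq2$ the class $CS_p(E,\phi(\alpha))$ is defined, and
\[
CS_p(E,\phi(\alpha))=0\ \text{ in }H^{2p-1}(X,\cc/\qq),\qquad
\ch^\calD_p(E,\phi(\alpha))=0\ \text{ in }H^{2p}_\calD(X,\qq(p)).
\]
\end{theorem}

The main theorem of \cite{IS4} is the case where $\nabla$ is logarithmic and $\alpha=0$. For rational exponents, $\phi(\alpha)=\alpha$ is the usual parabolic structure. The weights cannot be omitted, as $E=\Oo(D_1)$ shows.

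For a finitely generated field $K\subset\cc$, let $w_p(K)$ be the largest $m$ such that the exponent of $\mathrm{Gal}(K(\mu_m)/K)$ divides $p$. For example $w_2(\qq)=24$, $w_4(\qq)=240$, and $w_p(\qq)=2$ for odd $p$. Lattices with exponents zero and given irregular values are parametrized by a $\qq$-scheme $\Rnil$ of finite type, whose points are Stokes data. In the logarithmic case they are just local systems with unipotent local monodromy. We say that the deformation class of $E$ is \emph{defined over $K$} if its Stokes data can be deformed, within $\Rnil$, to each of their conjugates under $\Aut(\cc/K)$.

\begin{theorem}[The order of the torsion]\label{t:order}
Let $(E,\nabla)$ be a good lattice with exponents zero whose deformation class is defined over $K$, and let $p\geq2$. Then $\hc_p(E)$ lifts $c_p^\calD(E)\in H^{2p}_\calD(X,\zz(p))$, and
\[
w_p(K)\cdot\hc_p(E)=0\quad\text{in }H^{2p-1}(X,\cc/\zz).
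\]
For every number field $K$ and every $p\geq2$ there is an example, with $D=\emptyset$, in which the order is exactly $w_p(K)$.
\end{theorem}

One can always take for $K$ the number field over which the connected component of $\Rnil$ is defined. In the logarithmic case one can also take the field generated by the traces of the monodromy. Given $K$, the bound does not involve $X$, $D$, the rank, or denominators.

Theorem~\ref{t:main} has the following consequences.

\begin{corollary}\label{c:generic}
If $1$ is not a $\qq$-linear combination of the exponents of a good lattice $E$, then $c_p^\calD(E)$ is torsion for all $p\geq2$.
\end{corollary}

\begin{corollary}\label{c:residue}
Let $(E,\nabla)$ be a non-resonant flat logarithmic connection. For the inclusion $\iota_I$ of $D_I=\bigcap_{i\in I}D_i$ in $X$ and for $a\in\cc^I$, let $E_{I,a}\subset E|_{D_I}$ be the joint generalized eigenspace of the residues. Then for $p\geq2$ the component of
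\[
\ch^\calD(E)+\sum_{I\neq\emptyset}\sum_a\iota_{I*}\Bigl(\ch^\calD(E_{I,a})\prod_{i\in I}\frac{e^{a_iD_i}-1}{D_i}\Bigr)
\]
in $H^{2p}_\calD(X,\qq(p))\otimes_\qq\cc$ is zero.
\end{corollary}

This is a counterpart in Deligne cohomology of the residue formula for de Rham Chern classes \cite[Appendix B]{EV}.

The proof has four parts, and does not use the results of \cite{IS4}.

\smallskip\noindent
(1) We split the Stokes filtrations smoothly and coherently along $D$. This gives an explicit patched connection, extending the one used in \cite{IS2,IS4}, and a formula for the variation of its characters.

\smallskip\noindent
(2) When the exponents are zero, the holonomy of this connection is locally unipotent. It defines a map from $X$ to a space with the homology of the discrete group $GL_r$. The space is a variant of the reductive Borel-Serre category of Clausen and \O rsnes Jansen \cite{CJ}, and it replaces the Rees construction of \cite{IS4}.

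\smallskip\noindent
(3) A deformation to a variation of Hodge structure is not available in the irregular case. We use the twistor family instead, which joins a flat bundle to its conjugate dual (compare \cite{Si}). This kills the volume regulator, and Borel's theorem then gives torsion as in \cite{Re1}. The bound $w_p(K)$ comes from the Galois action, by the method that Grothendieck \cite{Gro} and Eckmann-Mislin \cite{EM} used for integral Chern classes.

\smallskip\noindent
(4) General exponents can be deformed to rational ones. For local systems this density statement is due to Esnault and Kerz \cite{EK}, and we adapt to Stokes data the transcendence proof of Bakker, Brunebarbe and Tsimerman \cite[\S5]{BBT}. The classes are not obviously rigid when the exponents move, because the variational formula has a boundary term. We show that this term vanishes by comparing the Betti and de Rham algebraic structures.

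\subsection{Outline of the paper}
Section~\ref{s:prelim} collects the results that we quote. Sections~\ref{s:patch}, \ref{s:cocycle} and~\ref{s:volume} carry out (1), (2) and (3), and the last of them proves Theorem~\ref{t:order}. Section~\ref{s:proof} proves Theorem~\ref{t:main} and its corollaries.

\subsection{Conventions}
The $D_i$ are irreducible and $r$ is the rank of $E$. For $P\in X$ put $I(P)=\{i:P\in D_i\}$. Local coordinates at $P$ satisfy $D_i=\{z_i=0\}$ for $i\in I(P)$. \emph{Tubes} are open neighbourhoods $T_i$ of the $D_i$ such that each $T_I=\bigcap_{i\in I}T_i$ is a regular neighbourhood of $D_I$. We write $F^p$ for the Hodge filtration.

\section{Preliminaries}\label{s:prelim}

\subsection{Differential characters}\label{ss:char}
We refer to \cite{CS,DHZ}. A smooth connection has characters $\hc_p$, with values in $\cc/\zz$, and $\hch_p$, with values in $\cc/\qq$. For a path of connections put $\Omega=\frac{\ii}{2\pi}\nabla_t^2$ and $\dot A=\frac{\ii}{2\pi}\frac{d}{dt}\nabla_t$. Then
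\begin{equation}\label{e:var}
\frac{d}{dt}\hch_p(\nabla_t)=\frac1{(p-1)!}\Tr(\dot A\,\Omega^{p-1}).
\end{equation}
If all Chern forms vanish, the characters are cohomology classes and $\frac d{dt}\hc_p=(-1)^{p-1}\Tr(\dot A\,\Omega^{p-1})$. Their products $\hc_a*\hc_b=\hc_a\cup c_b$ are then torsion.

A $\cc/\qq$-valued character with zero characteristic class is given by a form $\beta$, unique up to closed forms with rational periods. Let $\calH$ be the harmonic projection of a K\"ahler metric (compare \cite{Ha}). It is real and kills $\partial$-exact and $\bar\partial$-exact forms. If $d\beta$ has type $(p,p)$, then $d\beta=d\partial g$ by the $\partial\bar\partial$-lemma, so $\calH\beta=[\beta-\partial g]$ is independent of the metric.

A character with curvature in $F^p$ has an image in Deligne cohomology. For a form $\beta$ this is the class of $\calH\beta$ modulo $F^p$. For a connection with $(0,1)$-part $\bar\partial_E$, the images of $\hc_p$ and $\hch_p$ are $c^\calD_p(E)$ and $\ch_p^\calD(E)$. In a holomorphic family of bundles, the differentials of these classes are holomorphic $1$-forms on the base with values in $H^{2p-1}(X,\cc)/F^p$. For an algebraic family they extend holomorphically to any smooth compactification of the base, because algebraic cycles extend and Abel-Jacobi maps are holomorphic \cite{Gri}.

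\subsection{Good lattices}\label{ss:good}
A finite subset of $\widehat\Oo_P(*D)/\widehat\Oo_P$ is \emph{good} if its non-zero elements and differences are represented by a unit times a monomial $z^{-m}$, and the multi-indices $m$ of the differences are totally ordered. A vector bundle $E$ with a flat connection on $E(*D)$ is a \emph{good lattice} (``unramifiedly good'' in \cite{Mo}) if each $P\in D$ has a good set $\calI_P$ and a flat decomposition $\widehat E_P=\bigoplus_{\fa\in\calI_P}\widehat E_\fa$ such that $\nabla-d\fa$ is logarithmic on $\widehat E_\fa$. This notion is preserved when $(X,D,E,\nabla)$ is conjugated by an automorphism of $\cc$. The \emph{irregular values} $\fa$ converge and induce those at nearby points \cite[Ch.~2]{Mo}. We write $\calI$ for the whole system, with multiplicities.

A \emph{family} over $S$ is a bundle on $X\times S$ with a relative flat meromorphic connection, whose fibres are good lattices with irregular values $t(s)\calI$ for an invertible function $t$. We take $t=1$ except for the family in Theorem~\ref{t:harmonic}.

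\begin{lemma}\label{l:closed}
Let $S$ be a reduced variety or a complex manifold. Suppose that a bundle with a relative flat meromorphic connection has good fibres, with irregular values $t(s)\calI$, over a Zariski dense subset of $S$. Then the formal decompositions exist over $\Oo_S[[z]]$. In particular all fibres are good, and the characteristic polynomials of the residues have coefficients in $\Oo_S$.
\end{lemma}

\begin{proof}
Fix $\fa\in\calI_P$, and let $z^{-m}$ be the highest pole among the $\fb-\fa$. Then $z^m(\nabla-t\,d\fa)$ is logarithmic on a dense set of fibres, hence over $S$. If $m=0$ we are done. Otherwise take $j$ with $m_j>0$. The contraction of $t^{-1}z^m(\nabla-t\,d\fa)$ with $z_j\partial_j$ acts on $E|_{P\times S}$ with constant eigenvalues, not all equal. The usual splitting lemma lifts its generalized eigenspaces to a flat decomposition over $\Oo_S[[z]]$. Conclude by induction on the rank.
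\end{proof}

\subsection{Stokes data}
Let $\varpi:\widetilde X\to X$ be the real oriented blow-up along the $D_i$. For $x\in\varpi^{-1}(P)$ write $\fa\leq_x\fb$ if $e^{\fb-\fa}$ is bounded near $x$. \emph{Stokes data} $\calL$ consist of a local system $L$ on $\widetilde X$ and subspaces $L_{\leq\fb,x}\subset L_x$. Near each $x$ there must be a \emph{splitting}: a decomposition $L=\bigoplus_{\fa\in\calI_P}L_\fa$ with $L_{\leq\fb,y}=\bigoplus_{\fa\leq_y\fb}L_{\fa,y}$ for all nearby $y$.

Write $\fa\sim_I\fb$ if $\fa-\fb$ has no pole along any $D_i$ with $i\in I$. The classes form a locally constant sheaf of sets $\calI_I$ on $D_I$. By goodness, differences within a class are negligible compared with differences between classes, so $\leq_x$ induces a partial order on $\calI_I$. The block diagonal parts of the transition maps between splittings therefore define a local system $\Gr^IL$ on $T_I\cap X^*$, graded by $\calI_I$. The \emph{formal monodromy} $M_i$ is the monodromy of $\Gr^iL$ around $D_i$. In the logarithmic case $\Gr^IL=L$.

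\begin{theorem}[{Mochizuki \cite[Ch.~3 and \S4.3]{Mo}}]\label{t:RH}
\leavevmode
\begin{enumerate}
\item Let $E$ be a non-resonant good lattice. Near each $x\in\varpi^{-1}(P)$ there is a \emph{normal frame} of $\varpi^*E$. It is holomorphic on $X^*$, all its derivatives in the coordinates $z$ are bounded, and in it
\[
\nabla=d+\bigoplus_\fa\Bigl(d\fa+\sum_{i\in I(P)}\Gamma_{i,\fa}\frac{dz_i}{z_i}\Bigr)
\]
with constant commuting matrices $\Gamma_i=\bigoplus_\fa\Gamma_{i,\fa}$. The summands are a splitting of Stokes data on the sheaf of flat sections, and $M_i=\exp(-2\pi\ii\Gamma_i)$.
\item Stokes data, with a non-resonant choice of logarithms of the eigenvalues of the $M_i$, come from a unique good lattice.
\end{enumerate}
Both statements hold for holomorphic families over a complex manifold.
\end{theorem}

The graded lattices that form part of the data in \cite[\S4.3]{Mo} are here the Deligne extensions given by the chosen logarithms.

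Triangulate $\widetilde X$ so that the preimages of the strata of $D$ and the semianalytic sets $\{x:\fa\leq_x\fb\}$ are unions of open simplices. A splitting at a vertex is then a splitting on its open star. In bases adapted to such splittings, Stokes data are $GL_r$-valued cocycles in which prescribed blocks vanish. Adding an ordering $\gamma\in(\cc^*)^{kr}$ of the eigenvalues of the $M_i$, we obtain an affine $\qq$-scheme $R$ of finite type (see \cite{PT} for a general moduli theory). All Stokes data with irregular values $\calI$ occur in $R$. Splittings lift in families, so a holomorphic deformation of $z\in R$, with ordered eigenvalues, is locally induced by a map to $R$ through $z$.

Let $\Rnil\subset R$ be given by $\gamma=1$. \emph{Deformation equivalence} in $\Rnil$ is generated by isomorphism and by membership of the same connected component. An automorphism $\sigma$ of $\cc$ acts on $R(\cc)$ by $\calL\mapsto\calL^\sigma$, leaving $X$ and $\calI$ unchanged. It respects deformation equivalence.

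\subsection{The twistor family}

\begin{theorem}[{Mochizuki \cite[\S1.2, Ch.~11 and Ch.~16]{Mo}}]\label{t:harmonic}
Let $E$ be a good lattice with exponents zero such that $E(*D)$ is semisimple. There is a hermitian metric $h$ on $E|_{X^*}$ with the following properties. Write $\nabla=\nabla_h+\theta+\theta^*$, with $\nabla_h$ unitary and $\theta$ of type $(1,0)$.
\begin{enumerate}
\item The connection $\nabla_\lambda=\nabla_h+\lambda^{-1}\theta+\lambda\theta^*$ is flat for all $\lambda\in\cc^*$.
\item There is a holomorphic bundle on $X\times\cc$ whose restriction over $\cc^*$ is a family of good lattices $(E^\lambda,\nabla_\lambda)$, with exponents zero, irregular values $\lambda^{-1}\calI$, and $E^1=E$.
\item For $\lambda=\pm1$, the Stokes subspace of $E^\lambda$ with index $\fb$ consists of the flat sections $v$ with $|v|_h=O\bigl(|e^{-2\fb}|\prod_i|z_i|^{-N}\bigr)$ for some $N$.
\end{enumerate}
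\end{theorem}

In the language of \cite{Mo}, $h$ is the harmonic metric adapted to the Deligne-Malgrange filtration of the connection which has the Stokes data of $E$ and irregular values $2\calI$. Its KMS spectrum is trivial. The bundle in (2) is the lattice $\mathcal Q_0\mathcal E$. Statement (3) says that $\mathcal Q\mathcal E^\lambda$ has the same Stokes data as the extension $\mathcal P\mathcal E^\lambda$ by sections of moderate growth.

\section{The patched connection}\label{s:patch}

In this section $E$ is a non-resonant good lattice.

\subsection{Smooth splittings}
Let $x\in\varpi^{-1}(P)$ and $I=I(P)$. Let $\calN_x$ be the set of germs at $x$ of smooth block matrices $n=(n_{\fa\fb})$ on $X^*$ such that:
\begin{itemize}
\item $n_{\fa\fb}=0$ unless $\fa<_x\fb$;
\item $n_{\fa\fb}$ and all its derivatives in $z,\bar z$ are $O(|\fa-\fb|^{-N})$ for every $N$;
\item $\Gamma_{j,\fa}n_{\fa\fb}=n_{\fa\fb}\Gamma_{j,\fb}$ whenever $\fa\sim_j\fb$.
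\end{itemize}
This is a nilpotent algebra. The connection of Theorem~\ref{t:RH}(1) maps it to $1$-forms whose coefficients in $dz,d\bar z$ lie in $\calN_x$, since each pole is absorbed by the second or the third condition.

Two normal frames inducing the same frame of $\Gr^IL\otimes\Oo$ differ by an element of $1+\calN_x$. Indeed, the blocks of the transition matrix have the form $e^{\fb-\fa}z^{-\Gamma_\fa}Cz^{\Gamma_\fb}$ with $C$ constant. Boundedness gives the first two conditions. If $\fa\sim_j\fb$, boundedness of all $z_j$-derivatives and non-resonance give the third.

An \emph{admissible splitting} at $P$ is a germ of smooth isomorphism $\psi:\Gr^IL\otimes C^\infty\to E$, on $X^*$ near $P$, whose matrix in a normal frame lies in $1+\calN_x$ for each $x$ over $P$. For $J\subset I$, let $\Gr^J\psi:\Gr^IL\otimes C^\infty\to\Gr^JL\otimes C^\infty$ be its block diagonal part for $\sim_J$, and put
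\[
\psi^J=\psi\circ(\Gr^J\psi)^{-1}:\Gr^JL\otimes C^\infty\to E .
\]
At a nearby point $P'$, the map $\psi^{I(P')}$ is admissible. A choice of admissible splittings at all points of $D$ is \emph{coherent} if each one induces the nearby ones in this way.

\begin{lemma}\label{l:split}
Coherent systems of admissible splittings exist, and any two are joined by a smooth path. In a family they can be chosen to depend smoothly on the parameter, near any given value of it.
\end{lemma}

\begin{proof}
We first construct an admissible splitting at $P$. By goodness we may number $I=\{1,\dots,l\}$ so that $\fa\sim_j\fb$ implies $\fa\sim_{j+1}\fb$. Put $L_j=\Gr^jL$ and $L_{l+1}=L$. Then $L_1=\Gr^IL$, and $L_j$ is an associated graded of $L_{j+1}$.

A normal frame at $x$ gives a flat isomorphism $L_j\to L_{j+1}$ near $x$, with identity matrix. For $m>j$ the monodromy around $D_m$ is $\exp(-2\pi\ii\Gamma_m)$ on both sides. So the isomorphism extends to all values of $\arg z_{j+1},\dots,\arg z_l$. The order within a class of $\sim_{j+1}$ does not depend on these angles. Hence the extension has matrix $1+n$ in any normal frame, with $n\in\calN$ and $n_{\fa\fb}=0$ unless $\fa-\fb$ has poles exactly along $D_1,\dots,D_j$. Such an $n$ stays in $\calN$ when multiplied by a smooth function of $\arg z_1,\dots,\arg z_j$. A partition of unity in these $j$ angles thus gives $\psi_j:L_j\otimes C^\infty\to L_{j+1}\otimes C^\infty$ near all of $\varpi^{-1}(P)$, with matrices in $1+\calN$. The composite $\psi_l\circ\cdots\circ\psi_1$ is admissible.

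Now suppose that a coherent system is given near the strata with $|I|>m$. Along a stratum with $|I|=m$, a convex combination of admissible splittings with coefficients smooth on $X$ is admissible. A partition of unity therefore extends the system along this stratum without changing it near the deeper ones, and the maps $\psi^J$ extend it to a neighbourhood. Descending induction on $m$ gives existence. The same argument works with parameters, and on $X\times[0,1]$ with given systems at the two ends.
\end{proof}

Fix a coherent system and small tubes $T_i$. Through $\psi^i$, the bundle $E|_{T_i}$ acquires a grading by $\calI_i$ and an endomorphism, again written $\Gamma_i$. They are smooth across $D$, because a function on $X^*$ with locally bounded derivatives of all orders extends smoothly. By the third condition on $\calN_x$ we have $\psi^i\Gamma_i(\psi^i)^{-1}=\psi\Gamma_i\psi^{-1}$. So all these gradings and endomorphisms commute on overlaps. Write $q_\fa$ for the projectors of the joint gradings, and $\Pi_i$ for the operation of taking the block diagonal part of a connection for the $i$-th grading. Computing in normal frames, and shrinking the tubes, we get the following properties.

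\begin{itemize}
\item[(P1)] Near $P$, the connection $\nabla-\sum_\fa d\fa\,q_\fa-\sum_{i\in I(P)}\Gamma_i\,dz_i/z_i$ is smooth. In particular $\nabla-\Pi_i\nabla$ is smooth on $T_i$.
\item[(P2)] The map $\psi^I$ identifies $(\prod_{i\in I}\Pi_i)\nabla$ with the flat connection of $\Gr^IL$. The endomorphism $\Gamma_i$ is parallel for $\Pi_i\nabla$.
\item[(P3)] Near each point of $T_I\cap X^*$, the connection $\nabla$ is block triangular for some ordering of $\calI_I$.
\end{itemize}

\subsection{Definition of the connection}
Take smaller tubes $T_i'$, and functions $\chi_i$ with compact support in $T_i$ and equal to $1$ near $\overline{T'_i}$. Give $\Oo(D_i)$ a metric for which the canonical section $1_i$ has norm one outside a compact subset of $T'_i$. Put
\[
\eta_i=\partial\log|1_i|^2,\qquad\delta_i=\tfrac{\ii}{2\pi}d\eta_i .
\]
The Chern form $\delta_i$ is smooth, real and of type $(1,1)$. Finally take finitely many smooth functions $\rho_\nu$ with sum $1$ near $D$. Each is to be supported in an open subset of some $T'_I$, which meets no other component of $D$ and on which representatives $\fa$ of $\calI_I$ are chosen. Put $Q=\sum_\nu\sum_\fa\rho_\nu\fa\,q_\fa$ and
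\begin{align}
\nabla'&=\prod_i(1-\chi_i+\chi_i\Pi_i)\,\nabla,\label{e:prime}\\
\nabla^\#&=e^Q\Bigl(\nabla'-\sum_i\eta_i\Gamma_i\Bigr)e^{-Q}
=\nabla'-\sum_i\eta_i\Gamma_i-\sum_{\nu,\fa}d(\rho_\nu\fa)\,q_\fa .\label{e:sharp}
\end{align}
By (P1), $\nabla^\#$ is a smooth connection on $E$. By (P2), $\Gamma_i$ is parallel for it on $T_i'$.

\begin{remark}
In the logarithmic case $\nabla^\#=\nabla-\sum\eta_i\Gamma_i$. Deligne's patched connection in \cite{IS4}, formed with a fine covering, is given by the same formula with other forms in place of the $\eta_i$. If the $\Gamma_i$ are nilpotent, all the traces in \S\ref{ss:char} vanish along the segment joining the two connections. So their classes agree.
\end{remark}

\subsection{Parabolic weights}
For $w\in\zz^\Sigma$, let $w(\Gamma_i)$ act on each generalized eigenspace of $\Gamma_i$ by the corresponding entry of $w$. Put $\Lambda_i=w(\Gamma_i)-\Gamma_i$, so that its eigenvalues are entries of $w-\alpha$. Normal frames of $E_w$ are those of $E$ multiplied by $\prod z_i^{-w(\Gamma_i)}$, and conjugation by this matrix preserves $\calN_x$. The same choices therefore give a patched connection $\nabla^\#_w$ on $E_w$. It is obtained from $\nabla^\#$ by tensoring each generalized eigenspace over $T'_i$ with the appropriate power of the hermitian bundle $\Oo(D_i)$.

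By (P3), its curvature $\Omega$ is locally block triangular on $X^*$, with diagonal part $\sum\delta_i\Lambda_i$. So its Chern character form is
\begin{equation}\label{e:curv}
\ch_p(\nabla_w^\#)=\frac1{p!}\Tr\Bigl(\sum_i\delta_i\Lambda_i\Bigr)^p .
\end{equation}
This is a homogeneous polynomial of degree $p$ in $w-\alpha$, whose coefficients are closed $(p,p)$-forms. It vanishes if $w=\alpha=0$, and in that case we put $\hc_p(E)=\hc_p(\nabla^\#)$.

\begin{lemma}\label{l:poly}
Let $G$ be a smooth bundle with connection on $X$, which over $T_i'$ is a sum $G'\oplus G''$ of parallel subbundles. Let $G(m)$ be obtained by tensoring $G'$ with $\Oo(mD_i)$. Then $\hch_p(G(m))$ is a polynomial in $m$ of degree at most $p$.
\end{lemma}

\begin{proof}
The Chern character form is $\ch(G)+\ch(G')(e^{m\delta_i}-1)$. So the $(p+1)$-st finite difference $y$ of $\hch_p(G(m))$ has zero curvature. The same formula on $X\times[0,1]$ shows that $y$ is unchanged when the support of $\eta_i$ is shrunk.

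It suffices to evaluate $y$ on closed oriented manifolds $M\to X$ of dimension $2p-1$, transverse to $D_i$. The oriented bordism of a product of spaces $BU(a)$ is torsion in odd degrees. After replacing $M$ by a multiple, the preimage of $D_i$ therefore bounds, together with $G'$, $G''$ and its normal line bundle. Attach the corresponding disc bundle to $M\times[0,1]$. The new end carries only the bundle $G$, and a multiple of it bounds. Thus a multiple of $M$ bounds a manifold to which all the data extend. By Stokes' formula, $y(M)=0$ in $\cc/\qq$.
\end{proof}

Applying the lemma to one variable at a time shows that $\hch_p(\nabla^\#_w)$ is a polynomial in $w$. This defines $\hch_p(E,w)$ for $w\in\qq^\Sigma$.

\subsection{Comparison with the Deligne class}
Subtract from $\nabla^\#_w$ the smooth form $(\nabla_w^\#)^{0,1}-\bar\partial_{E_w}$. By \eqref{e:sharp} and (P3), this form is locally block triangular on $X^*$, with diagonal part $-\sum\bar\partial(\rho_\nu\fa)q_\fa$. Put $b=\frac\ii{2\pi}\sum\bar\partial(\rho_\nu\fa)q_\fa$, and let $db$ be obtained by differentiating its scalar coefficients. By \eqref{e:var},
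\begin{equation}\label{e:deligne}
\ch^\calD_p(E,w)\text{ is the image of }\hch_p(E,w)+\Xi(w-\alpha),
\end{equation}
where
\[
\Xi(w-\alpha)=\frac1{(p-1)!}\int_0^1\Tr\Bigl(b\wedge\bigl(t\,db+\textstyle\sum_i\delta_i\Lambda_i\bigr)^{p-1}\Bigr)dt .
\]
Here $\Xi$ is a polynomial of degree at most $p-1$. Its coefficients depend only on the irregular values, the $\rho_\nu$, the $\delta_i$ and the ranks of the joint generalized eigenspaces. In particular $\ch_p^\calD(E_w)$ is polynomial in $w$, and \eqref{e:deligne} holds for all rational $w$.

\subsection{The variational formula}
For a sequence $J=(j_1,\dots,j_{p-1})$ of indices, repetitions allowed, write $\Gr^JL=\bigoplus_eL_e$ for the decomposition into joint generalized eigenspaces of the $M_j$, $j\in J$. The \emph{boundary monodromies} are the monodromies of the rank one local systems $\det L_e$ on $T_J\cap X^*$, together with the eigenvalues $e^{-2\pi\ii\alpha}$.

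\begin{proposition}\label{p:var}
Let $p\geq2$. Consider a family of non-resonant good lattices over a small ball $S$, in which the number of distinct exponents along each $D_i$ is constant.
\begin{enumerate}
\item For $w\in\qq^\Sigma$ we have
\[
\calH\,d_S\,\hch_p(E,w)=\Theta(w-\alpha),\qquad
\Theta(v)=\sum_m\kappa_m(v)\,\frac{d\log u_m}{2\pi\ii}.
\]
The $u_m$ are finitely many boundary monodromies. The $\kappa_m$ are homogeneous polynomials of degree $p-1$, with coefficients in $H^{2p-1}(X,\rr)$ that do not depend on the point of $S$.
\item If the exponents are zero, then $\hc_p(E)$ is constant on $S$.
\item The classes $CS_p(E,w)$ and $\hc_p(E)$, when defined, are independent of all choices.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $w$ is integral, and restrict to a path in $S$. Trivialize the family smoothly so that the $i$-th grading is constant near the support of $\chi_i$. To do this, apply the operator in \eqref{e:prime}, with larger cut-off functions, to any connection in the direction of the path. Then $\dot A$ and $\Omega$ are both locally block triangular on $X^*$, and
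\[
\Tr(\dot A\,\Omega^{p-1})=\sum_J\delta_J\wedge\Tr(\dot A\Lambda_J),
\]
where $\delta_J$ and $\Lambda_J$ are the products over $J=(j_1,\dots,j_{p-1})$.

We treat each term separately. The closed form $\delta_J$ has compact support in $T'_J$, so $\Tr(\dot A\Lambda_J)$ matters only modulo exact forms on $T'_J$. There we can write $\Lambda_J=\sum_ev_eq_e+N$. Here $q_e$ is the projector onto a joint generalized eigenspace $E_e$, the scalar $v_e$ is a monomial of degree $p-1$ in $w-\alpha$, and $N$ is nilpotent. Both $q_e$ and $N$ are parallel. Hence a change of trivialization over $T_J'$ alters $\Tr(\dot Aq_e)$ and $\Tr(\dot AN)$ by exact forms.

For a dense open set of parameters, the ranks of the powers of $N$ are locally constant. In a trivialization which makes their kernels constant, $\Tr(\dot AN)=0$. By continuity, $\Tr(\dot AN)$ is exact for all parameters. This proves (2), since in that case all $v_e$ are zero.

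Similarly, $\Tr(\dot Aq_e)$ is, modulo exact forms, the normalized variation $a$ of the connection on $\det E_e$. By (P2) and \eqref{e:sharp}, over $X^*$ this connection is isomorphic to the flat connection of $\det L_e$ plus $\sum_i\Tr(\Lambda_i|_{E_e})\eta_i$. So
\[
a=\omega+\sum_ir_i\,\tfrac\ii{2\pi}\eta_i,\qquad r_i=\tfrac d{dt}\Tr(\Lambda_i|_{E_e}),
\]
with $\omega$ closed on $T'_J\cap X^*$. The periods of $\omega$, and the values of the locally constant functions $r_i$, are integral combinations of numbers $\frac1{2\pi\ii}\frac d{dt}\log u_m$. They determine the smooth form $a$ up to an exact form, so they determine $\calH(\delta_J\wedge a)$ linearly. This linear map commutes with complex conjugation, because $\delta_J$ is real and the imaginary part of $\frac\ii{2\pi}\eta_i$ is exact on $X^*$. This proves (1).

For (3), join two sets of choices by a path, using Lemma~\ref{l:split} and shrinking supports where necessary. Repeat the computation along this path. Now $\omega$ is exact and $r_i=0$, but $a$ has the extra term $\frac\ii{2\pi}\sum\Tr(\Lambda_i|_{E_e})\dot\eta_i$. This is $\partial f$ for a smooth function $f$ on $T_J'$, and $\calH\,\partial(f\delta_J)=0$. For $\hc_p$ all $v_e$ vanish, as before.
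\end{proof}

\section{Unipotent cocycles and the classifying map}\label{s:cocycle}

\subsection{A model for the homology of $GL_r$}
Let $\Bbbk$ be a field of characteristic zero and $G=GL_r(\Bbbk)$. Define a simplicial set $B^uG$ as follows. An $n$-simplex is a family $(g_{ab})_{0\leq a,b\leq n}$ in $G$, with $g_{aa}=1$ and $g_{ba}=g_{ab}^{-1}$, whose \emph{loop group} is unipotent. The loop group consists of the products along closed edge paths based at $0$. The simplices with trivial loop group form $BG$. We call a simplicial map to $B^uG$ a \emph{unipotent cocycle}.

The next proposition is a variant of a theorem of \cite{CJ}, which rests on the same homological fact about parabolic subgroups \cite{NS}. The poset of flags in the proof also appears in \cite{IS4}.

\begin{proposition}\label{p:homology}
The inclusion $BG\to B^uG$ is an isomorphism on integral homology.
\end{proposition}

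\begin{proof}
For a unipotent group $N$ acting on $V=\Bbbk^r$, consider the flags on whose associated graded $N$ acts trivially, ordered by refinement. We claim that this poset is contractible. Choose a line $\ell$ fixed by $N$. For a flag $F$, viewed as a set of subspaces containing $0$ and $V$, put
\begin{align*}
f_j(F)&=\{U\in F:\dim U<j\}\cup\{U+\ell:U\in F,\ \dim U\geq j\},\\
f'_j(F)&=\{U\in F:\dim U\leq j\}\cup\{U+\ell:U\in F,\ \dim U\geq j\}.
\end{align*}
We get a zigzag $\mathrm{id}=f_r\leq f'_{r-1}\geq f_{r-1}\leq\cdots\geq f_1\leq f'_0$ of monotone self-maps of the poset. The last map takes values in the flags containing $\ell$. These form the corresponding poset for $V/\ell$, so the claim follows by induction on $r$.

Let $C_{n,m}$ be the set of $n$-simplices of $B^uG$ equipped with a chain $F_0\leq\cdots\leq F_m$ in the poset of their loop group. The chain is transported to all vertices by the $g_{ab}$. Let $C'\subset C$ be the bisimplicial subset lying over $BG$. By the claim, $C\to B^uG$ and $C'\to BG$ are weak equivalences.

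Fix $m$. Then $C'_{\bullet,m}$ is the nerve of the groupoid given by the action of $G$ on chains. Let $P$ be the stabilizer of a chain and $U$ the unipotent radical of the stabilizer of $F_0$. Dividing the morphisms by the groups $U$ gives a second groupoid. The simplicial set $C_{\bullet,m}$ maps to its nerve by a trivial fibration, since the edges can be lifted independently. It remains to see that $P\to P/U$ is a homology isomorphism.

The element $z$ acting by $2^{-j}$ on the $j$-th graded piece of $F_0$ is central in $P/U$. For $b>0$, the group $H_b(U,\zz)$ has a finite filtration whose quotients are $\qq$-vector spaces on which $z$ acts by non-trivial powers of $2$. So $z-1$ is invertible on it. But a central element acts trivially on $H_a(P/U,H_b(U,\zz))$. These groups therefore vanish for $b>0$, and the Hochschild-Serre spectral sequence concludes the proof.
\end{proof}

\subsection{The universal class}
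Consider a bundle with connection on a simplicial complex, with bases chosen at the vertices, and matrices $g$ on the edges. We say that the connection \emph{fits} $g$ if, on each simplex, the loops composed of parallel transports and of the $g_{ab}$ form a unipotent group. Its Chern forms then vanish.

\begin{lemma}\label{l:fit}
The class $\hc_p$ of $BGL_r(\cc)$ extends to a class on $B^uGL_r(\cc)$ such that $\hc_p(\nabla)=g^*\hc_p$ whenever $\nabla$ fits $g$.
\end{lemma}

\begin{proof}
We use simplexwise smooth connections, and ignore degeneracies. We construct a connection on $B^uGL_r(\cc)$ with the given holonomy along the edges, and with holonomy group on each simplex $\tau$ inside the Zariski closure $\overline N_\tau$ of the loop group. Suppose that it is constructed on $\partial\tau$. There it reduces to the contractible group $\overline N_\tau$. Trivialize the reduction and extend the connection form to $\tau$. The Chern forms of the resulting connection vanish, so it defines the required class.

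If $\nabla$ fits $g$, apply the same procedure to the prisms $\tau\times[0,1]$, using the Zariski closures of the groups in the definition of fitting. This joins $\nabla$ to the pullback of the universal connection by a connection with zero Chern forms. The two classes are therefore equal.
\end{proof}

\subsection{The cocycle of Stokes data}
For $\calL\in\Rnil(\cc)$ write $\hc_p(\calL)$ for the class of its lattice with exponents zero.

\begin{proposition}\label{p:cocycle}
Let $\Bbbk$ be a number field and $\calL\in\Rnil(\Bbbk)$. There are a triangulation of $X$ and a unipotent cocycle $g:X\to B^uGL_r(\Bbbk)$ such that, for every embedding $\sigma:\Bbbk\to\cc$, a patched connection of $\calL^\sigma$ fits $\sigma g$. In particular $\hc_p(\calL^\sigma)=(\sigma g)^*\hc_p$.
\end{proposition}

\begin{proof}
Choose coherent splittings for each of the finitely many $\sigma$. We use the same tubes and cut-off functions for all of them, with the tubes chosen as follows.

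Let $I\subset J$ and $x\in\varpi^{-1}(D_J)$. Within each class of $\calI_I$, extend the order $\leq_x$ on $\calI_J$ to a total order, and order the classes arbitrarily. The partial sums of a splitting define a flag of $\Bbbk$-subsystems of $\Gr^IL$, with associated graded $\Gr^JL$. The order within the classes does not depend on $\arg z_i$ for $i\in I$. So the flag is defined on a neighbourhood of $x$ that is stable under rotation of these coordinates. On a smaller neighbourhood of this kind, $\psi^I$ carries it to the partial sums of the smooth grading by $\calI_J$, for every $\sigma$, because the splittings are admissible. We take the tubes so small that, for all $I\subset J$, these neighbourhoods cover $\varpi^{-1}(T_J)$.

For $v\in X^*$ let $I_v=\{i:v\in T_i'\}$ and $V_v=(\Gr^{I_v}L)_v$. The map $e^Q\psi^{I_v}$ identifies $V_v\otimes_\sigma\cc$ with the fibre at $v$ of the lattice of $\calL^\sigma$.

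Now let $P\in X$, $I=\{i:P\in T'_i\}$ and $J=\{i:P\in T_i\}$. On a small coordinate ball $O$ around $P$ we have $I\subset I_v\subset J$, $\chi_i=1$ for $i\in I$, and $\chi_i=0$ for $i\notin J$. Since $I(P)\subset I$, one of the flags above is defined on all of $O\cap X^*$. It induces a $\Bbbk$-flag in each $V_v$, with associated graded $(\Gr^JL)_v$. Refine it by the common kernels of the monomials of each degree in the nilpotent operators $\log M_j$, $j\in J$. The new associated graded is a constant $\Bbbk$-local system on $O$.

The connection $\nabla'$ differs from $(\prod_{i\in I}\Pi_i)\nabla$ only by scaling off-diagonal blocks, and the $\Gamma_j$ lower the refined flag. By (P2) and \eqref{e:sharp}, parallel transport for $\nabla^\#$ along any path in $O\cap X^*$ therefore preserves the flags and induces the identity of this constant local system. This holds for every $\sigma$. By continuity it also holds for paths which cross $D$.

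Triangulate $X$ so that the vertices lie in $X^*$ and each maximal simplex lies in such a ball $O$. Choose bases of the $V_v$. For an edge $vv'$, consider the linear maps $V_v\to V_{v'}$ which preserve the flags and induce the identity on the graded, for all maximal simplices containing the edge. These are affine linear conditions over $\Bbbk$. Parallel transport is a complex solution, so there is a solution $g_{v'v}$ over $\Bbbk$. These solutions form the required cocycle.
\end{proof}

\section{The volume regulator and the order of the torsion}\label{s:volume}

In this section the exponents are zero and $p\geq2$. By Theorem~\ref{t:RH} and Proposition~\ref{p:var}(2), applied on resolutions of the irreducible components of $\Rnil$, the class $\hc_p(\calL)$ depends only on the deformation class of $\calL$.

\subsection{Consequences of the twistor family}

\begin{proposition}\label{p:twistor}
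Let $E$ have Stokes data $\calL$, with complex conjugate $\overline\calL$. Then $\hc_p(\calL)=(-1)^p\hc_p(\overline\calL)$, and the image of $\hc_p(\calL)$ in Deligne cohomology is $c^\calD_p(E)$.
\end{proposition}

\begin{proof}
In a formal frame with constant residues, a subconnection of $E(*D)$ is spanned by constant subspaces of the summands $\widehat E_\fa$. Its intersection with $E$ is thus a subbundle and a good lattice, with good quotient. Scaling the extension class gives a family joining $E$ to the direct sum. This changes neither the deformation class nor $c_p^\calD$. So we may assume that $E(*D)$ is semisimple, and apply Theorem~\ref{t:harmonic}. By Proposition~\ref{p:var}(2), $\hc_p(E^\lambda)$ is independent of $\lambda\in\cc^*$.

The metric $h$ is a flat sesquilinear pairing between $\nabla_1$ and $\nabla_{-1}$. Let $u$ and $v$ be flat sections for these connections, in the Stokes subspaces at $x$ with indices $\fa$ and $-\fb$. The constant $h(u,v)$ is $O(|e^{2(\fb-\fa)}|\prod|z_i|^{-N})$. Unless $\fb\leq_x\fa$, this bound tends to zero in some direction near $x$, and then $h(u,v)=0$. Counting dimensions, we find that the Stokes data of $E^{-1}$ are dual to $\overline\calL$. The dual of a patched connection is a patched connection on the dual lattice. Hence $\hc_p(E^{-1})=(-1)^p\hc_p(\overline\calL)$, which proves the first assertion.

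The computation leading to \eqref{e:deligne} applies to $c_p$ as well as to $\ch_p$. The $\Lambda_i$ are now nilpotent, so the transgression form is homogeneous of degree $p$ in $b$. For $\lambda$ near $1$ we get
\[
c^\calD_p(E^\lambda)=\text{image of }\hc_p(E)+\lambda^{-p}\xi,\qquad\xi\in H^{2p-1}(X,\cc)/F^p .
\]
The differential of the left side is a holomorphic $1$-form on all of $\cc$. So $\xi=0$.
\end{proof}

\subsection{Proof of the bound in Theorem~\ref{t:order}}
Let $\epsilon:\Aut(\cc)\to\widehat\zz^*$ be the cyclotomic character. We show that $\hc_p(\calL)$ is torsion and that
\begin{equation}\label{e:galois}
\hc_p(\calL^\sigma)=\epsilon(\sigma)^p\,\hc_p(\calL)\qquad\text{for all }\sigma\in\Aut(\cc).
\end{equation}
By deformation we may assume that $\calL$ is defined over a number field $\Bbbk\subset\cc$. Let $g$ be the cocycle of Proposition~\ref{p:cocycle}, and put $g'=g\oplus(\det g)^{-1}$.

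Conjugating a connection replaces $\hc_p$ by $(-1)^p$ times its complex conjugate. By Propositions~\ref{p:cocycle} and~\ref{p:twistor}, the imaginary part of $(\sigma g)^*\hc_p$ therefore vanishes, for all $\sigma$ and all $p\geq2$. This imaginary part is the volume regulator. It also vanishes for $g'$, because products of flat characters are torsion.

The volume regulators are non-zero multiples of the Borel classes \cite{DHZ}. By Borel's theorem \cite{Bo} and localization, the algebra $H^*(GL(\Bbbk),\rr)$ is generated by these classes, for all embeddings, together with the classes pulled back by the determinant. Use Proposition~\ref{p:homology} to view $g'_*$ as a map $H_n(X,\zz)\to H_n(GL(\Bbbk),\zz)$. All the generators of positive degree pull back to zero, so for $n>0$ its image is torsion. Hence $\hc_a(g'):=g'^*\hc_a$ is torsion for all $a\geq1$.

If $z$ is a cycle with $mz=\partial y$, then $\hc_a(z)=\pm c_a(y)/m$, and this depends only on the Chern class modulo $m$. By Grothendieck \cite{Gro}, $\sigma^*c_a=\epsilon(\sigma)^ac_a$ in the cohomology of the discrete group $GL(\cc)$ with coefficients in $\zz/m$. Thus $\hc_a(\sigma g')=\epsilon(\sigma)^a\hc_a(g')$.

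Write $\hc_1$ and $c_1$ for the classes of $\det g$. The Whitney formula gives
\[
\hc_p(\calL)=\hc_1\cup c_1^{p-1}+\sum_{a=2}^p\hc_a(g')\cup c_1^{p-a}.
\]
The class $c_1$ is torsion and $\sigma$ multiplies it by $\epsilon(\sigma)$. On $\hc_1$, the automorphism $\sigma$ acts through the coefficients $\cc/\zz\cong\cc^*$, and on the torsion class $\hc_1\cup c_1^{p-1}$ this action on coefficients is multiplication by $\epsilon(\sigma)$. So every term is torsion and is multiplied by $\epsilon(\sigma)^p$. This proves \eqref{e:galois}.

Let $m$ be the order of $\hc_p(\calL)$. For $\sigma\in\Aut(\cc/K)$ the left side of \eqref{e:galois} equals $\hc_p(\calL)$, so $\epsilon(\sigma)^p\equiv1\pmod m$. Hence $m$ divides $w_p(K)$. The lifting assertion is in Proposition~\ref{p:twistor}. Finally, in the logarithmic case an automorphism fixing the traces preserves the semisimplification, and hence the deformation class. \qed

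\subsection{Optimality}
We use finite groups, as in \cite{EM}. Let $\ell^a$ be the exact power of a prime $\ell$ dividing $w_p(K)$. The group $H=\mathrm{Gal}(K(\mu_{\ell^a})/K)\subset(\zz/\ell^a)^*$ has exponent dividing $p$.

If $H$ is cyclic, its order $d$ divides $p$. Take $G_\ell=\zz/\ell^a$ and the sum of the $d$ conjugates over $K$ of a faithful character. Otherwise $\ell=2$, $a\geq3$ and $H=\{\pm1\}\times H_0$, where $H_0\subset\langle5\rangle$ has even order $d$ dividing $p$. Take for $G_2$ the generalized quaternion group of order $2^a$. A faithful two-dimensional representation has $d/2$ conjugates over $K$, since this is the order of the image of $H$ in $(\zz/2^{a-1})^*/\{\pm1\}$. Take their sum.

In either case, $p/d$ copies give a representation of rank $p$, with character in $K$, which acts freely on $S^{2p-1}$. Its class $c_p$ generates $H^{2p}(G_\ell,\zz)\cong\zz/\ell^a$. The sum of these representations of $G=\prod_\ell G_\ell$ therefore has $c_p$ of order divisible by $w_p(K)$. There is a smooth projective variety $X$ with fundamental group $G$ for which $H^{2p}(G,\zz)\to H^{2p}(X,\zz)$ is injective \cite[\S6]{AH}. On $X$, the class $\hc_p$ has Bockstein $\pm c_p$. With the bound just proved, its order is exactly $w_p(K)$. This completes the proof of Theorem~\ref{t:order}. \qed

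\section{Proof of the main theorem}\label{s:proof}

\subsection{Step 1: Rational exponents}

\begin{proposition}\label{p:rational}
If $\alpha\in\qq^\Sigma$ and $p\geq2$, then $\hch_p(E,\alpha)=0$ and $\ch_p^\calD(E,\alpha)=0$.
\end{proposition}

\begin{proof}
Let $N\alpha$ be integral. Take a Kawamata covering $f:X'\to X$ \cite[4.1.12]{La}: it is finite and surjective, $X'$ is smooth, and $f^*D_i=ND_i'$ with $\sum D'_i$ a simple normal crossings divisor. For $w\in\frac1N\zz^\Sigma$, twist the generalized eigenspaces in $f^*(E,\nabla^\#)$ by the powers of $\Oo(D'_i)$ prescribed by $Nw$. By Lemma~\ref{l:poly}, the character $\hch_p$ of the result is polynomial in $w$. It agrees with $f^*\hch_p(E,w)$ for integral $w$, hence for all $w$.

For $w=\alpha$, this twist is the good lattice $E'\subset f^*E(*D)$ with exponents zero, with a patched connection. Indeed, normal frames of $E'$ are pulled-back normal frames multiplied by $\prod(z'_i)^{-N\alpha(\Gamma_i)}$, and the pulled-back splittings are admissible in them. So $f^*\hch_p(E,\alpha)=\hch_p(E',0)$. By \eqref{e:deligne}, also $f^*\ch^\calD_p(E,\alpha)=\ch^\calD_p(E')$. Both vanish by Theorem~\ref{t:order}; for the second we use that products of homologically trivial classes vanish in rational Deligne cohomology.

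By \eqref{e:curv}, $\hch_p(E,\alpha)$ lies in $H^{2p-1}(X,\cc/\qq)$. The map $f^*$ is injective on this group and on rational Deligne cohomology.
\end{proof}

\subsection{Step 2: Deforming the exponents}

\begin{lemma}\label{l:alg}
Consider a holomorphic family over a ball $B$, with ordered exponents $\alpha:B\to\cc^{kr}$. After shrinking $B$ around a given point, it is induced by a holomorphic map $B\to S$ with Zariski dense image, from an algebraic family of good lattices over an irreducible variety $S$ on which $\alpha$ is regular. The same holds simultaneously for finitely many families of lattices in one meromorphic connection.
\end{lemma}

\begin{proof}
After twisting by an ample line bundle, the family is given by a holomorphic map to a Quot scheme. Flat connections with bounded poles, vectors in $\cc^{kr}$, and meromorphic isomorphisms with bounded poles between the different lattices are parametrized by a scheme of finite type over such Quot schemes. Let $S$ be the Zariski closure of the image of $B$, and apply Lemma~\ref{l:closed}.
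\end{proof}

Fix an irreducible component $Z$ of $R_\cc$, with its reduced structure. Let $Y\subset(\cc^*)^{kr}$ be the Zariski closure of $\gamma(Z)$. Let $Z^\circ\subset Z$ be a smooth dense open subset which meets no other component, on which $\gamma:Z^\circ\to Y$ is smooth and the number of distinct eigenvalues of each $M_i$ is constant. Choose a logarithm $\alpha$ of $\gamma=e^{-2\pi\ii\alpha}$ on the universal covering $\widetilde Z$ of $Z^\circ$, giving equal exponents to equal eigenvalues of the same $M_i$. Theorem~\ref{t:RH} gives a family of non-resonant good lattices over $\widetilde Z$.

Apply Lemma~\ref{l:alg} to a small ball $B\subset\widetilde Z$. For $z$ in a dense open subset of $B$, the image of $z$ is a smooth point of $S$. Let $B'\subset S$ be a small ball around this image. The Stokes data over $B'$ are induced by a map to $R$ through the point of $Z^\circ$ below $z$, and this map takes values in $Z^\circ$. So near $z$ we have maps
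\begin{equation}\label{e:balls}
B\longrightarrow B'\longrightarrow\widetilde Z
\end{equation}
which preserve the isomorphism class of the lattice.

\begin{proposition}\label{p:linear}
The map $\alpha$ is a submersion from $\widetilde Z$ to an affine subspace $W\subset\cc^{kr}$ defined over $\qq$. Its image contains a Zariski dense set of rational points of $W$.
\end{proposition}

\begin{proof}
Let $W$ be the Zariski closure of $\alpha(S)$. By \eqref{e:balls}, $e^{-2\pi\ii W}\subset Y$ and $\dim W=\dim Y$. By Ax's theorem \cite{Ax}, the Zariski closure of the exponential of an irreducible algebraic variety is a coset of a subtorus. So $Y$ is such a coset and $W$ is a component of its preimage. Thus $W$ is cut out by equations $\ell(\alpha)=c$, with $\ell$ an integral linear form, and it contains $\alpha(\widetilde Z)$. We must show that $c\in\qq$.

Let $\sigma\in\Aut(\cc)$. Conjugate the algebraic object $(X,D,E_z,\nabla)$ by $\sigma$. We get a non-resonant good lattice on $X^\sigma$, with exponents $\sigma\alpha(z)$. Let $Z'$ be an irreducible component, through its Stokes data, of the scheme $R$ attached to $X^\sigma$. A ball in a resolution of $Z'$ carries a family containing this lattice. Algebraize it by Lemma~\ref{l:alg} and conjugate back by $\sigma^{-1}$. The result is an algebraic family on $X$, over an irreducible base, which contains $E_z$.

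On a resolution of this base, near a point giving $E_z$, the Stokes data come from a map to $Z$. So $\ell(\alpha)$ is constant there, and hence on the whole base. Conjugating by $\sigma$ again, the monomial $\gamma^\ell$ is constant on $Z'$, with value $e^{-2\pi\ii\sigma(c)}$. This value is algebraic, since $Z'$ is defined over $\overline\qq$. It follows that $c$ has only countably many conjugates, so $c$ is algebraic. Since $e^{-2\pi\ii c}$ is algebraic too, the Gelfond-Schneider theorem gives $c\in\qq$.

Torsion points are now Zariski dense in $Y$, so one of them lies in $\gamma(Z^\circ)$. The open subset $\alpha(\widetilde Z)\subset W$ thus contains a rational point, and all rational points near it.
\end{proof}

\subsection{Step 3: Vanishing of the boundary term}
Deleting repeated exponents, we regard $W$ as a subspace of $\cc^\Sigma$. Let $V$ be its vector space of translations, and let $\alpha_1,\dots,\alpha_d$ be exponents which are coordinates on $W$.

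\begin{proposition}\label{p:constant}
Let $w\in W(\qq)$. At every point of $\widetilde Z$, the character $\hch_p(E,w)$ has zero characteristic class for $p\geq1$, and $CS_p(E,w)$ and $\ch_p^\calD(E,w)$ vanish for $p\geq2$.
\end{proposition}

\begin{proof}
By \eqref{e:curv}, the characteristic class is a homogeneous polynomial of degree $p$ in $w-\alpha\in V$. It is locally constant on $\widetilde Z$, while $\alpha$ ranges over an open subset of $W$. So this polynomial is constant on $V$, and hence zero there.

Let $p\geq2$. We show that the two classes are locally constant. It suffices to do so near a general point $z$, so we work on the ball $B'$ of \eqref{e:balls}, where $\alpha$ is still a submersion to $W$. We include the lattices $E_{w'}$, for $w'\in\{0,\dots,p\}^\Sigma$, in the algebraic family over $S$. Let $\overline S$ be a smooth projective model of $S$. Let $\Theta$ be as in Proposition~\ref{p:var}, so that $d\,CS_p(E,w)=\Theta(w-\alpha)$. We claim that $\Theta(v)=0$ for $v\in V$.

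\smallskip\noindent
\emph{(a) $\Theta(v)$ is pulled back from $W$.} For fixed $v$ the form $\Theta(v)$ is closed. The form $\Theta(w-\alpha)$ is also closed, for every $w\in W(\qq)$. Therefore
\[
\sum_jd\alpha_j\wedge\frac{\partial\Theta}{\partial v_j}(v)=0
\]
at $v=w-\alpha$, and by Zariski density for all $v\in V$. Contract this with a tangent vector $\xi\in\ker d\alpha$. The $d\alpha_j$ are independent, so all partial derivatives of the polynomial $v\mapsto\Theta(v)(\xi)$ vanish. It is homogeneous of degree $p-1\geq1$, so it is zero. Fix $v\in V(\qq)$. Since $\Theta(v)$ is closed, we get
\[
\Theta(v)=\sum_jf_j(\alpha)\,d\alpha_j
\]
with $f_j$ holomorphic on an open subset of $W$.

\smallskip\noindent
\emph{(b) The Betti side.} The boundary monodromies are rational functions on $Z$. So on $B$, the forms $\Theta(v)$ and $d\alpha_j$ are restrictions of rational $1$-forms on $Z$. Thus $f_j$ is a rational function on $Z$ which is locally constant on the fibres of $\gamma$. Its components are algebraic over $\cc(e^{2\pi\ii\alpha_1},\dots,e^{2\pi\ii\alpha_d})$.

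\smallskip\noindent
\emph{(c) The de Rham side.} Let square brackets denote reduction modulo $F^p$. By \eqref{e:deligne},
\begin{equation}\label{e:dD}
d\,\ch^\calD_p(E,w')=[\Theta(w'-\alpha)]+d[\calH\,\Xi(w'-\alpha)]\qquad(w'\in\qq^\Sigma).
\end{equation}
For $w'\in\{0,\dots,p\}^\Sigma$ the left side extends to a holomorphic form on $\overline S$. By interpolation, so does every coefficient of this polynomial in $w'$. The last term of \eqref{e:dD} has degree at most $p-2$ in $w'$. Taking the part of degree $p-1$, we see that $[\Theta(v)]$ extends to a holomorphic form on $\overline S$. As in (b), the components of $[f_j]$ are then algebraic over $\cc(\alpha_1,\dots,\alpha_d)$.

\smallskip\noindent
\emph{(d) Comparison.} The $2d$ functions $\alpha_j$ and $e^{2\pi\ii\alpha_j}$ are algebraically independent, so (b) and (c) force the $[f_j]$ to be constant. Then $[\Theta(v)]$ is the differential of the rational function $\sum[f_j]\alpha_j$ and is holomorphic on $\overline S$. Hence $[\Theta(v)]=0$.

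By a rational linear substitution we may assume that, in $\Theta(v)=\sum\kappa_m(v)\,d\log u_m/2\pi\ii$, the functions $u_m$ on $Z$ are multiplicatively independent modulo constants. Their divisors on a smooth compactification are then linearly independent, and so the $d\log u_m$ are linearly independent over $\cc$. It follows that
\[
\kappa_m(v)\in F^p\cap H^{2p-1}(X,\rr)=0 .
\]
This proves the claim.

\smallskip
So $CS_p(E,w)$ is constant on $\widetilde Z$. By \eqref{e:dD}, $d\,\ch_p^\calD(E,w)$ is now holomorphic on $\overline S$ and is the differential of a polynomial in $\alpha$. It vanishes, and $\ch^\calD_p(E,w)$ is constant on $\widetilde Z$ too.

If $w\in\alpha(\widetilde Z)$, we may evaluate both classes at a point where $\alpha=w$. They vanish there by Proposition~\ref{p:rational}. Such $w$ are Zariski dense in $W$ by Proposition~\ref{p:linear}, and both classes are polynomial in $w$ with values in a $\qq$-vector space. They therefore vanish for all $w\in W(\qq)$.
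\end{proof}

\subsection{Step 4: Specialization}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $Z$ be an irreducible component of $R$ through the Stokes data of $E$. Choose a small holomorphic disc $\Delta\to Z$, centred at these data, which maps $\Delta\setminus\{0\}$ into $Z^\circ$. Extend the exponents to holomorphic functions $\alpha(t)$. By Theorem~\ref{t:RH} we obtain a family $E^t$ of non-resonant good lattices with $E^0=E$. Choose the logarithm on $\widetilde Z$ to continue $\alpha(t)$. Then $W$ contains $\alpha(\Delta)$. Since $W$ is defined over $\qq$ and $\phi(1)=1$, the vector $w=\phi(\alpha(0))$ lies in $W(\qq)$.

This vector gives equal weights to exponents along $D_i$ which coincide at $t=0$. For integral weights $w'$ with this property, $w'(\Gamma_i)$ depends smoothly on $t\in\Delta$, and so does the connection $\nabla^\#_{w'}$. By interpolation, $\hch_p(E^t,w)$ and $\ch_p^\calD(E^t,w)$ depend smoothly on $t\in\Delta$. For $t\neq0$, Proposition~\ref{p:constant} shows that the characteristic class, $CS_p(E^t,w)$ and $\ch^\calD_p(E^t,w)$ are zero. Their derivatives thus vanish on all of $\Delta$, and they are zero at $t=0$ as well.
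\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:generic}]
The lattice is non-resonant, and we can choose $\phi$ with $\phi(\alpha)=0$. Then $\ch_p^\calD(E)=0$ for $p\geq2$. The proof above also shows that $c_1(E)$ vanishes in $H^2(X,\qq)$, so $c_1^\calD(E)^2$ is torsion. The Newton identities give the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:residue}]
Raising one weight along $D_i$ by one enlarges $E_w$. The quotient is the corresponding generalized eigenspace of $E_w|_{D_i}$, tensored with $\Oo(D_i)$. We have
\[
\sum_{m=1}^we^{mD_i}\,\frac{1-e^{-D_i}}{D_i}=\frac{e^{wD_i}-1}{D_i}.
\]
By Grothendieck-Riemann-Roch and induction on $k$, the expression in the corollary is therefore the polynomial $\ch^\calD(E,w)$ evaluated at $w=\alpha$. Write $\alpha=v_0+\sum t_jv_j$, with rational vectors $v_j$ and with $1,t_1,t_2,\dots$ linearly independent over $\qq$. The numbers $\phi(t_j)$ can be chosen freely. By Theorem~\ref{t:main}, the polynomial $\ch^\calD_p(E,v_0+\sum x_jv_j)$ in the $x_j$ is zero. Substitute $x_j=t_j$.
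\end{proof}

\subsection{Open problems}
Two questions are left open. The first is an explicit bound on the order when the exponents are not zero, since Section~\ref{s:proof} works with rational coefficients. The second is the case of a compact K\"ahler manifold $X$. Projectivity enters in Theorem~\ref{t:harmonic} and in Steps 1 to 3 above.

\end{document}
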